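# A short proof that the 128 ℝ-motivic forms of A(1) are realizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Guillou and Li proved that the subalgebra $A(1)$ of the ℝ-motivic Steenrod algebra carries exactly 128 Steenrod module structures, each of which is the cohomology of a finite complete spectrum. We give a short proof. There are $2^8$ candidate structures, and an involution exchanges the valid ones with the invalid ones. Each valid one is realized by a mapping cone of two explicit four-cell complexes, where the map exists for connectivity reasons. No realization theorem, Ext group or spectral sequence is used.

## 1. Introduction

We work in the stable motivic homotopy category over ℝ. Let $S$ be the sphere spectrum and $H$ the mod 2 motivic Eilenberg–Mac Lane spectrum. Let $A=H^{**}H$ be the Steenrod algebra, and let $E=A(1)$ be the subalgebra generated by $\mathrm{Sq}^1$, $\mathrm{Sq}^2$ and the coefficients $H^{**}S$. A **form of $A(1)$** is a bigraded left $A$-module that is free over $E$ on one generator of bidegree $(0,0)$.

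Let $\eta\in\pi_{1,1}S$ be the Hopf map and $h=2+\eta[-1]\in\pi_{0,0}S$ the hyperbolic element. Put
$$Y_\theta=S/\theta\wedge S/\eta,\qquad \theta\in\{h,2\}.$$

**Theorem.**

1. *There are exactly 128 forms of $A(1)$ up to isomorphism.*
2. *Each is isomorphic to $H^{**}X$, where $X$ is the cofiber of a map $\Sigma^{2,1}Y_{\theta'}\to Y_\theta$ for some $\theta,\theta'\in\{h,2\}$. The spectrum $X$ has eight cells and is $H$-complete.*

### Previous work

Davis and Mahowald [DM] realized the four classical forms of $A(1)$ as cofibers of self-maps of $S/2\wedge S/\eta$. Bhattacharya, Guillou and Li realized one ℝ-motivic form in [BGL1]. They proved the theorem above, working with $H$-complete spectra, in [BGL2, Theorems 1.3 and 1.8]. I know of no other proof. The later papers [BGL3] and [Mor] quote that one.

In [BGL2], the count is made by writing down the possible actions of $\mathrm{Sq}^4$ and $\mathrm{Sq}^8$ on a basis and imposing the Adem relations. Realization rests on a motivic Toda realization theorem, obtained from abstract Goerss–Hopkins theory [PV]. Its obstruction groups are shown to vanish using an algebraic Atiyah–Hirzebruch spectral sequence, a $\rho$-Bockstein spectral sequence and a May spectral sequence. The description as a cofiber is deduced afterwards, from a uniqueness theorem and the Adams spectral sequence.

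### What is new

The contribution is the proof.

* **The count.** We describe a form by a retraction $A\to E$. There are 256 retractions, and for degree reasons a single equation is necessary and sufficient for one to define a form. An involution shows that the equation holds for exactly half of them.
* **The realization.** We construct the map $\Sigma^{2,1}Y_{\theta'}\to Y_\theta$ directly. One connectivity lemma (Lemma 2) replaces the realization theorem, the uniqueness theorem and all four spectral sequences.
* **No completion is needed.** The construction takes place over the uncompleted sphere. The resulting finite complex is automatically complete.

Several ideas are borrowed. The submodule used in §6 and the relevance of the product $\mathrm{Sq}^4\mathrm{Sq}^4$ appear in [BGL2]. The spectra $Y_\theta$ and their cohomology appear in [BGL1]; we prove what we need about them. Lemma 2 is a vanishing-line argument in the style of Adams [Ad], organized by coweight as in [DI].

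## 2. Standard facts

The **coweight** of the bidegree $(p,q)$ is $p-q$. We write $\Sigma=\Sigma^{1,0}$.

### The Steenrod algebra

We use Voevodsky's description of $A$ [V]. The coefficient ring is $R=H^{**}S=\mathbb F_2[\tau,\rho]$, with $|\tau|=(0,1)$ and $|\rho|=(1,1)$. Thus $R$ lies in coweights $\le 0$. The element $\rho$ is central in $A$.

Put $\mathfrak m=(\tau,\rho)$. Then $\mathfrak mA$ is a two-sided ideal, and $A/\mathfrak mA$ is dual to the Hopf algebra
$$\Lambda(\tau_0,\tau_1,\dots)\otimes\mathbb F_2[\xi_1,\xi_2,\dots],$$
where $|\tau_i|=(2^{i+1}-1,2^i-1)$ and $|\xi_i|=(2^{i+1}-2,2^i-1)$. The element $\xi_1$ is primitive, and $\Delta\xi_2=\xi_2\otimes1+\xi_1^2\otimes\xi_1+1\otimes\xi_2$.

In the Milnor basis, $\mathrm{Sq}^{2i}$ is dual to $\xi_1^i$. Let $P$ be dual to $\xi_2$. The only monomials of bidegree $(8,4)$ are $\xi_1^4$ and $\xi_1\xi_2$. The first is primitive, and the coproduct of the second contains both $\xi_1^2\otimes\xi_1^2$ and $\xi_1\otimes\xi_2$. Hence
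$$\mathrm{Sq}^4\mathrm{Sq}^4\equiv \mathrm{Sq}^2P \pmod{\mathfrak mA}.\tag{1}$$

**(A1)** We have $\mathrm{Sq}^3=\mathrm{Sq}^1\mathrm{Sq}^2$, and the Milnor operation $Q=Q_1=\mathrm{Sq}^3+\mathrm{Sq}^2\mathrm{Sq}^1$ satisfies $Q^2=0$. The algebra $E$ has the following left $R$-basis (see [V, §13] and [GR, §4]).

| element | $1$ | $\mathrm{Sq}^1$ | $\mathrm{Sq}^2$ | $\mathrm{Sq}^3$ | $Q$ | $\mathrm{Sq}^1Q$ | $\mathrm{Sq}^2Q$ | $\mathrm{Sq}^3Q$ |
|---|---|---|---|---|---|---|---|---|
| bidegree | (0,0) | (1,0) | (2,1) | (3,1) | (3,1) | (4,1) | (5,2) | (6,2) |
| coweight | 0 | 1 | 1 | 2 | 2 | 3 | 3 | 4 |

In particular, $E$ vanishes in coweights $>4$. The quotient $B=E/EQ$ has the first four elements as a basis, and right multiplication by $Q$ gives
$$\Sigma^{3,1}B\cong EQ.\tag{2}$$

**(A2)** The algebra $A$ is a free left $E$-module. A basis $\mathcal G$ consists of the Milnor basis elements dual to the monomials in $\xi_1^2,\xi_2,\xi_3,\dots,\tau_2,\tau_3,\dots$, with each $\tau_i$ occurring at most once [GR, Lemma 4.12]. This is the motivic version of the Milnor–Moore freeness theorem. The set $\mathcal G$ is finite in each coweight, and its elements of coweight $\le4$ are these.

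| element | $1$ | $\mathrm{Sq}^4$ | $P$ | $Q_2$ | $\mathrm{Sq}^8$ |
|---|---|---|---|---|---|
| bidegree | (0,0) | (4,2) | (6,3) | (7,3) | (8,4) |
| coweight | 0 | 2 | 3 | 4 | 4 |

### Motivic spectra

**(T1) Connectivity.** Write $\underline\pi_kZ=\bigoplus_q\underline\pi_{k+q,q}Z$ for the homotopy sheaves of $Z$ in coweight $k$. The spectrum $Z$ is *$n$-connective* if these vanish for $k<n$, and *bounded below* if this holds for some $n$. This defines Morel's homotopy $t$-structure [Mo].

The spectra $\Sigma^{p,q}S$ and $\Sigma^{p,q}H$ are $(p-q)$-connective, and wedges preserve connectivity. Every map from a finite complex with cells of coweight $<n$ to an $n$-connective spectrum is null. If $Z$ is $k$-connective, the motivic Hurewicz theorem ([Ba, Theorem 12], reduced mod 2) gives
$$\underline\pi_k(H\wedge Z)\cong\underline\pi_k(Z)/(2,\eta).\tag{3}$$

**(T2) Wedges of copies of $H$.** A family of bidegrees $d_i=(p_i,q_i)$ has *finite type* if all $q_i\ge0$ and only finitely many $d_i$ have coweight below any given bound. In that case we call $K=\bigvee_i\Sigma^{d_i}H$ an **$H$-wedge**. By [HKØ, Theorem 1.1], the $H$-module $H\wedge H$ is an $H$-wedge. Hence so is $H\wedge K$.

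An $H$-wedge is also the product of its summands, because $H^{p,q}(U)=0$ for smooth $U$ and $p-q>\dim U$. Moreover $p_i\to\infty$, while $A$ and $R$ vanish in negative topological degree. This has two consequences.

* The module $H^{**}K=\bigoplus_i\Sigma^{d_i}A$ is free, and $[Z,K]=\operatorname{Hom}_A(H^{**}K,H^{**}Z)$ for every $Z$.
* Homotopy classes of $H$-module maps $\bigvee_i\Sigma^{d_i}H\to\bigvee_j\Sigma^{d'_j}H$ between $H$-wedges correspond bijectively to $R$-linear maps $\bigoplus_j\Sigma^{d'_j}R\to\bigoplus_i\Sigma^{d_i}R$. The correspondence is given by the functor $[-,\Sigma^{**}H]_H$, which sends $H\wedge Z$ to $H^{**}Z$.

**(T3) Two-cell complexes.** The elements $2,h,\eta$ map to zero in $\pi_{**}H$, and they are detected by Steenrod operations as follows (see [DI]).

* $H^{**}(S/\eta)$ has $R$-basis $c$, $c'=\mathrm{Sq}^2c$, with $\mathrm{Sq}^1c=0$.
* $H^{**}(S/\theta)$ has $R$-basis $a$, $a'=\mathrm{Sq}^1a$, with $\mathrm{Sq}^2a=\lambda\rho a'$. Here $\lambda=0$ for $\theta=h$ and $\lambda=1$ for $\theta=2$.

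## 3. The count

Since $E^{0,0}=\mathbb F_2$, a form $M$ has a unique generator $x$ in bidegree $(0,0)$. The formula $\alpha x=r(\alpha)x$ defines a degree-preserving left $E$-linear map $r\colon A\to E$ with $r(1)=1$. Call any such map a *retraction*. We have $M\cong A/\ker r$. Conversely, if the kernel of a retraction $r$ is a left ideal, then $A/\ker r$ is a form with retraction $r$.

So isomorphism classes of forms correspond bijectively to retractions whose kernel is a left ideal.

**There are 256 retractions.** By (A2), a retraction is an arbitrary choice of $r(b)\in E^{|b|}$ for each $b\in\mathcal G\setminus\{1\}$. The nonzero groups among these are
$$
\begin{aligned}
E^{4,2}&=\mathbb F_2\{\rho\,\mathrm{Sq}^3,\ \rho\,Q,\ \tau\,\mathrm{Sq}^1Q\}, & E^{7,3}&=\mathbb F_2\{\rho\,\mathrm{Sq}^3Q\},\\
E^{6,3}&=\mathbb F_2\{\rho^2\,\mathrm{Sq}^1Q,\ \rho\,\mathrm{Sq}^2Q,\ \tau\,\mathrm{Sq}^3Q\}, & E^{8,4}&=\mathbb F_2\{\rho^2\,\mathrm{Sq}^3Q\}.
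\end{aligned}
$$
This gives $2^{3+3+1+1}=256$ choices.

**There is one equation.** The kernel of $r$ is spanned over $E$ by the elements $b+r(b)$ with $b\in\mathcal G\setminus\{1\}$. Since $A=\sum_{b'\in\mathcal G}Eb'$, the kernel is a left ideal if and only if
$$r\big(b'(b+r(b))\big)=0\qquad\text{for all }b,b'\in\mathcal G\setminus\{1\}.$$
Unless $b=b'=\mathrm{Sq}^4$, the left side has coweight at least 5 and so vanishes. The only condition is therefore the vanishing of
$$\omega(r)=r\big(\mathrm{Sq}^4(\mathrm{Sq}^4+r(\mathrm{Sq}^4))\big)\in E^{8,4}\cong\mathbb F_2 .$$

**Half of the retractions satisfy it.** Let $D\colon A\to E$ be the $E$-linear map of bidegree $(-2,-2)$ that sends $P$ to $\mathrm{Sq}^1Q$ and kills the other elements of $\mathcal G$. Since $\rho$ is central,
$$r\longmapsto r+\rho^2D$$
is an involution on the set of retractions. It does not change $u=r(\mathrm{Sq}^4)$.

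The list above shows that $u\in\mathfrak mE$. By (1), it follows that $\mathrm{Sq}^4(\mathrm{Sq}^4+u)\equiv\mathrm{Sq}^2P$ modulo $\mathfrak mA$. Since $D(\mathfrak mA)\subset\mathfrak mE$ and $(\mathfrak mE)^{6,2}=0$, we get
$$D\big(\mathrm{Sq}^4(\mathrm{Sq}^4+u)\big)=\mathrm{Sq}^2\mathrm{Sq}^1Q=\mathrm{Sq}^3Q,$$
where the last equality is the relation $Q^2=0$. Thus
$$\omega(r+\rho^2D)=\omega(r)+\rho^2\,\mathrm{Sq}^3Q.$$
The involution exchanges the retractions with $\omega=0$ and those with $\omega\ne0$. Hence there are $256/2=128$ forms, which proves part 1. ∎

## 4. The two four-cell complexes

**Lemma 1.** *Every $A$-module that restricts to the $E$-module $B$ is isomorphic to $H^{**}Y_h$ or to $H^{**}Y_2$.*

*Proof.* Let $y$ be the generator. The module is determined by the $E$-linear surjection $A\to B$, $\alpha\mapsto\alpha y$, and hence by the elements $by$ for $b\in\mathcal G\setminus\{1\}$. Since $B$ vanishes in coweights $>2$, the only one that can be nonzero is
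$$\mathrm{Sq}^4y\in B^{4,2}=\mathbb F_2\{\rho\,\mathrm{Sq}^3y\}.$$
So there are at most two such modules.

Now take $y=ac\in H^{**}Y_\theta$, in the notation of (T3). The cohomology of each smash factor vanishes in coweights $\ge2$, so the Cartan formula gives
$$\mathrm{Sq}^1y=a'c,\qquad \mathrm{Sq}^2y=ac'+\lambda\rho\,a'c,$$
$$\mathrm{Sq}^3y=\mathrm{Sq}^2\mathrm{Sq}^1y=a'c',\qquad \mathrm{Sq}^4y=\lambda\rho\,a'c'.$$
Thus $Qy=0$, and $y,\mathrm{Sq}^1y,\mathrm{Sq}^2y,\mathrm{Sq}^3y$ form an $R$-basis. So $H^{**}Y_\theta$ restricts to $B$, and both values of $\mathrm{Sq}^4y$ occur. ∎

## 5. Realizing homomorphisms

Call a bounded-below spectrum $Z$ **$n$-good** if it satisfies the following three conditions.

* **(a)** As an $E$-module, $H^{**}Z$ is a direct sum of shifted copies of $E$ and $B$, on a finite-type family of generators of coweight $\ge n$.
* **(b)** The $H$-module $H\wedge Z$ is an $H$-wedge.
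* **(c)** Each $\underline\pi_kZ$ is annihilated by a power of the ideal $(2,\eta)$.

The spectra $Y_\theta$ are $0$-good. Condition (a) was just checked, and (b) holds because $\theta$ and $\eta$ vanish in $\pi_{**}H$. For (c), note that $\theta^2$ acts as zero on $S/\theta$, that $\eta^2$ acts as zero on $S/\eta$, and that $(\theta,\eta)=(2,\eta)$.

The next lemma says that each step of an Adams resolution of a good spectrum gains two in connectivity. The reason is that $Q$ and all elements of $\mathcal G\setminus\{1\}$ have coweight at least 2.

**Lemma 2.** *Let $Z$ be $n$-good, with generators $g_i$ as in (a).*

1. *$Z$ is $n$-connective.*
2. *The map $Z\to K=\bigvee_i\Sigma^{|g_i|}H$ given by the $g_i$ is surjective in cohomology, and its cofiber $Z'$ is $(n+2)$-good.*

*Proof.* (1) By (a) and (b), $H\wedge Z$ is a wedge of shifts of $H$ in coweights $\ge n$, so it is $n$-connective. Suppose $Z$ is $k$-connective with $k<n$. Then (3) gives $\underline\pi_kZ=(2,\eta)\,\underline\pi_kZ$, and (c) forces $\underline\pi_kZ=0$. Since $Z$ is bounded below, the claim follows by induction.

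(2) Put
$$N=H^{**}Z,\qquad F=H^{**}K=\bigoplus_iAe_i,\qquad F_0=\bigoplus_iEe_i\subset F,$$
where $e_i\mapsto g_i$. Already $F_0\to N$ is surjective. Its kernel $L$ is the sum of the modules $EQe_i$ over those $i$ for which $g_i$ generates a copy of $B$. Therefore $N'=H^{**}Z'$ is the kernel of $F\to N$, and there is an exact sequence of $E$-modules
$$0\to L\to N'\to F/F_0\to0 .$$
By (A2), $F/F_0$ is free on the elements $be_i$ with $b\in\mathcal G\setminus\{1\}$, so the sequence splits. By (2), $L$ is a sum of shifted copies of $B$. The generators $Qe_i$ and $be_i$ form a finite-type family in coweights $\ge n+2$. This proves (a) for $Z'$.

Both $N$ and $N'$ are $R$-free of finite type, so $F\cong N\oplus N'$ over $R$. By (T2), the map $H\wedge Z\to H\wedge K$ is then the inclusion of a summand, whose complement is the $H$-wedge on a basis of $N'$. This proves (b).

Finally, $2$ and $\eta$ act as zero on $K$. The long exact sequence of homotopy sheaves shows that $Z'$ is bounded below and satisfies (c). ∎

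**Corollary 3.** *Let $Z$ be $n$-good, and let $W$ be a finite complex with cells of coweight $\le n+2$. Then every $A$-linear map $\varphi\colon H^{**}Z\to H^{**}W$ is induced by a map $W\to Z$.*

*Proof.* Apply Lemma 2 twice to get cofiber sequences
$$Z\xrightarrow{\ i\ }K\xrightarrow{\ j\ }Z',\qquad Z'\xrightarrow{\ i'\ }K'\longrightarrow Z'',$$
where $Z''$ is $(n+4)$-connective. By (T2) there is a map $g\colon W\to K$ with $g^*=\varphi\, i^*$.

The composite $i'jg\colon W\to K'$ is zero in cohomology, because $i^*j^*=0$. By (T2) it is null. Hence $jg$ factors through the $(n+3)$-connective spectrum $\Sigma^{-1}Z''$, and so $jg$ is null by (T1).

Therefore $g=if$ for some $f\colon W\to Z$. We have $f^*i^*=\varphi\, i^*$ with $i^*$ surjective, so $f^*=\varphi$. ∎

## 6. Realizing the forms

Let $M$ be a form with generator $x$, and put $M'=EQx$. For $b\in\mathcal G\setminus\{1\}$, the element $bQx$ has coweight $\ge4$. By (A1) it is a multiple of $\mathrm{Sq}^3Qx$, so it lies in $M'$. Thus $M'=AQx$ is an $A$-submodule.

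As $E$-modules, $M/M'\cong B$ and $M'\cong\Sigma^{3,1}B$. Lemma 1 therefore gives $\theta,\theta'\in\{h,2\}$ and $A$-module identifications
$$M/M'=H^{**}Y,\qquad M'=H^{**}W,\qquad\text{where } Y=Y_\theta,\quad W=\Sigma^{3,1}Y_{\theta'}.$$

Let $Z$ be the cofiber of the map $Y\to H$ given by the generator. By Lemma 2, $Z$ is $2$-good, and
$$H^{**}Z=J:=\{\alpha\in A:\alpha x\in M'\}.$$
The cells of $W$ have coweights $2,3,3,4$. By Corollary 3, the surjection
$$\varphi\colon J\to M',\qquad \alpha\mapsto\alpha x,$$
is induced by a map $f\colon W\to Z$.

Define $X$ to be the fiber of the composite $W\xrightarrow{f}Z\to\Sigma Y$. Equivalently, $X$ is the cofiber of a map $\Sigma^{2,1}Y_{\theta'}\to Y_\theta$, so it has eight cells. There is a map of cofiber sequences
$$
\begin{array}{ccccccc}
Y&\to&X&\to&W&\to&\Sigma Y\\
\Vert&&\downarrow&&\ \downarrow{\scriptstyle f}&&\Vert\\
Y&\to&H&\to&Z&\to&\Sigma Y .
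\end{array}
$$
The map $Z\to\Sigma Y$ is zero in cohomology, and hence so is $W\to\Sigma Y$. We obtain a diagram of $A$-modules with exact rows:
$$
\begin{array}{ccccccccc}
0&\to&J&\to&A&\to&M/M'&\to&0\\
&&\ \downarrow{\scriptstyle\varphi}&&\ \downarrow{\scriptstyle\psi}&&\Vert\\
0&\to&M'&\to&H^{**}X&\to&M/M'&\to&0 .
\end{array}
$$
By the snake lemma, $\psi$ is surjective and $\ker\psi=\ker\varphi=\operatorname{Ann}_A(x)$. Therefore
$$H^{**}X\cong A/\operatorname{Ann}_A(x)\cong M .$$

It remains to check completeness. Both $2$ and $\eta$ act nilpotently on $Y$ and on $W$, hence on $X$. So $X$ is $(2,\eta)$-complete. For finite cell spectra over ℝ, completion at $(2,\eta)$ agrees with $H$-completion [HKO, Ma]. Thus $X$ is an $H$-complete cellular spectrum with finitely many cells, as required in [BGL2]. This proves part 2. ∎
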